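\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Calibration-free test of two-mode squeezing at any gain\\
with saturating multi-pixel detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noise reduction factor is introduced that can be measured with two unequal,
uncalibrated photon counters of monotonic response. It is proved to be at least
unity for all classical light, and below unity for the two-mode squeezed vacuum
at every gain, whatever the loss, crosstalk, and saturation. For Multi-Pixel
Photon Counters (MPPCs) with cascading crosstalk, an explicit bound shows that
the noise reduction survives at infinite gain for any fixed number of modes. For
highly multimode beams, the dynamic range with $M$ uniformly illuminated pixels
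and $T$ pulses is of order $M\sqrt{T}$ photons, and this order is optimal.
\end{abstract}

\noindent Bright twin beams are a basic resource for sub-shot-noise imaging,
detector calibration, and quantum communication. They are usually obtained by
parametric down conversion, which prepares each pair of conjugate modes in the
squeezed vacuum (SV) state
\begin{equation}
\ket{\psi}=\sum_{n=0}^{\infty}C_n\ket{n}_s\ket{n}_i\ ,
\end{equation}
where $s$ and $i$ label the signal and the idler, and $|C_n|^2$ is a geometric
distribution. The equality of the two photon numbers is tested through the noise
reduction factor (NRF) of the photocounts,
\begin{equation}\label{NRF}
NRF=\frac{{\rm Var}(N_s-N_i)}{\braket{N_s+N_i}}\ .
\end{equation}
With linear photon counters, $NRF<1$ excludes all classical light, that is, all
mixtures of coherent states.

The multi-pixel photon counter (MPPC) is not linear. An avalanche can spread to
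other pixels by optical crosstalk \cite{Afek,Vinogradov,Gallego}, and both the
pixels and the electronics saturate. Kalashnikov \textit{et al.}\
\cite{Kalashnikov} measured the NRF with MPPCs up to about 5 photons per pulse,
and took a value below that of a coherent state as the signature of squeezing.
Saturation makes such a signature unreliable \cite{Tan}. For example, let both
beams carry coherent pulses of $W$ photons with probability $\bar n/W$, and
vacuum otherwise. For identical saturating counters without dark counts, this
classical light has $NRF\to0$ as $W\to\infty$, at any mean photon number
$\bar n$. Later MPPC experiments reached larger photon numbers with better chips
and electronics \cite{Chesi,Pozzoli}. Several tens of photons are now resolved,
but pile-up still lowers the measured variances \cite{Pozzoli}.

Several rigorous alternatives are known. Tight classical bounds can be derived
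once the detector has been characterized \cite{Kovtoniuk}. Click-counting
criteria \cite{SVA,Krishnaswamy} reveal the SV state at all gains \cite{SVA},
but they assume independent pixels and thus exclude crosstalk. The method of
Sperling \textit{et al.}\ \cite{Sperling} allows any response, provided that all
detectors have the same one. Closest to this work, Bohmann \textit{et al.}\
\cite{Bohmann} used the monotonicity of the response to treat unequal,
uncalibrated on--off detectors. Their inequalities concern a single beam. Each
SV beam alone is classical, and we show below that, at the efficiency of
\cite{Kalashnikov}, heralding cannot make state (1) violate them beyond 2.2
photons per pulse.

In this work we give a two-beam test that needs neither calibration, nor equal
detectors, nor independent pixels, and we prove that it detects the SV state at
every gain. We then bound the size of the effect for MPPCs and determine the
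attainable dynamic range. All results are theoretical.

We describe the detectors $X=A,B$ as follows. A photon of the beam viewed by $X$
is absorbed there with probability $\tau_X>0$, which includes all losses. The
output $N_X$ is a bounded random variable whose distribution depends only on the
number $k_X$ of absorbed photons, and the outputs are independent given
$k_A,k_B$. The only assumption on the response is that
\begin{equation}\label{mono}
f_X(k)=\braket{N_X}_{k_X=k}\quad\text{does not decrease with }k .
\end{equation}
This allows dark counts, readout noise, dead pixels, and any crosstalk within a
chip. It also covers the model of \cite{Kalashnikov}, in which the count is
clipped at $N_{\rm max}=3$.

In the proposed setup each beam is divided between the two detectors, so that
$\tau_A+\tau_B\le1$. The values of $\tau_A$ and $\tau_B$ may be unknown, but
they and the illumination profiles are taken to be the same for both beams; a
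mismatch of the transmissions is treated later. Shutters, operated independently
of the source, select a setting $xy$ in which $A$ views only beam $x$ and $B$
views only beam $y$, with $x,y\in\{s,i\}$. We define
\begin{equation}\label{R}
R=\frac{D_{si}+D_{is}}{D_{ss}+D_{ii}}\ ,\qquad
D_{xy}=\braket{(N_A-N_B)^2}_{xy}\ .
\end{equation}
For equal linear counters and beams of equal mean intensity, $R$ coincides with
(\ref{NRF}). Comparing same-beam with cross-beam correlations goes back to
Clauser \cite{Clauser}, and taking the shot-noise reference from the twin beams
themselves to Heidmann \textit{et al.}\ \cite{Heidmann}.

Our first result holds for any two detectors obeying (\ref{mono}):
\begin{equation}\label{main}
R\ge1\ \text{ for all classical light},\qquad
R<1\ \text{ for all twin beams}.
\end{equation}
Here twin beams are states, pure or mixed and with any number of modes, that
have the same total photon number $n$ in both beams. We require only that some
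$n$ with $f_A(n)>f_A(0)$ and $f_B(n)>f_B(0)$ occurs with nonzero probability.
For the SV state at nonzero gain, this is true unless a response is constant.

To prove (\ref{main}), put $K_{xy}=\braket{N_AN_B}_{xy}$. Since
$\braket{N_A^2}$ depends only on $x$ and $\braket{N_B^2}$ only on $y$, the
numerator of $R$ minus its denominator is
\begin{equation}\label{Delta}
\Delta=2\,(K_{ss}+K_{ii}-K_{si}-K_{is})\ .
\end{equation}
For coherent beams with mean photon numbers $W_s,W_i$, the numbers $k_A,k_B$ are
independent and Poissonian in every setting. Hence $K_{xy}=F_A(W_x)F_B(W_y)$,
where $F_X(W)$ is the average of $f_X$ over a Poisson distribution of mean
$\tau_XW$. This function does not decrease with $W$. Averaging over a classical
mixture gives
\begin{equation}\label{classical}
\Delta=2\,\big\langle[F_A(W_s)-F_A(W_i)]\,[F_B(W_s)-F_B(W_i)]\big\rangle\ge0\ ,
\end{equation}
because the two brackets never have opposite signs. This is the sign argument
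behind the Chebyshev inequality used in \cite{Bohmann}, applied here to two
arbitrarily correlated intensities.

For twin beams we may condition on $n$, since the measurement is diagonal in the
photon numbers. In the settings $si$ and $is$ the numbers $k_A,k_B$ are then
independent binomials. In the settings $ss$ and $ii$ they have the same
marginals, but the detectors compete for the same $n$ photons. Given $k_A=k$,
the number $k_B$ is binomial with $n-k$ trials and probability
$\tau_B/(1-\tau_A)$, so the conditional mean $g(k)$ of $N_B$ does not increase
with $k$. If $w_k$ is the distribution of $k_A$, the value of (\ref{Delta}) at
fixed $n$ is
\begin{equation}
\Delta_n=4\,{\rm Cov}[f_A(k_A),g(k_A)]
=2\sum_{k,k'}w_kw_{k'}[f_A(k)-f_A(k')][g(k)-g(k')]\ .
\end{equation}
No term is positive, which expresses the negative association of the multinomial
distribution \cite{JoagDev}. If $f_A(n)>f_A(0)$ and $f_B(n)>f_B(0)$, then
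$g(0)>f_B(0)=g(n)$, and the term $k=n$, $k'=0$ is strictly negative. Averaging
over $n$ gives $\Delta<0$ and proves (\ref{main}).

With balanced splitting the shutters discard half of the light, so that
$\tau=\eta/2$ for an overall quantum efficiency (q.e.) $\eta$. Four detectors
avoid this loss. Send the half-beams $s_1,s_2,i_1,i_2$ to them in a uniformly
random order, and divide $\braket{(N_{s_1}+N_{s_2}-N_{i_1}-N_{i_2})^2}$ by
$\braket{(N_{s_1}-N_{s_2})^2+(N_{i_1}-N_{i_2})^2}$. The difference of these two
quantities is $2\Delta$ averaged over the pairs of detectors. Their ratio
therefore also obeys (\ref{main}), and for twin beams and linear counters it
equals $1-\eta$.

To find the size of the effect, we model an MPPC with $M$ uniformly illuminated
pixels and no dark counts. Each directed link $q\to p$ between pixels is open
independently with probability $P_{qp}$. The geometry is arbitrary, subject to
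\begin{equation}\label{links}
\sum_pP_{qp}\le P\ ,\qquad\sum_qP_{qp}\le P\ ,\qquad P<1\ .
\end{equation}
A pixel fires if it is hit by an absorbed photon, or if a chain of open links
leads to it from a hit pixel. The output is the number of fired pixels. The
model thus contains crosstalk cascades of all orders together with pixel
saturation. As in \cite{Kalashnikov}, we take two MPPCs with the same
parameters; the validity of the test does not depend on this.

Let the SV state occupy $\mu$ equally populated pairs of modes, with $\bar n$
photons per beam in total. Let $\bar\lambda=\tau\bar n/M$ be the mean number of
absorbed photons per pixel. Our second result is
\begin{equation}\label{size}
1-R\ \ge\ \tau(1-P)^3\,\frac{\mu}{z_0+z_0^2+\dots+z_0^{\mu}}\ ,\qquad
z_0=\frac{\mu+2\bar\lambda}{\mu+\bar\lambda}<2\ .
\end{equation}
At fixed $\mu$, no amount of gain removes the noise reduction. For one pair of
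modes, and for a Poissonian number of photon pairs ($\mu\to\infty$), the bound
gives respectively
\begin{equation}\label{limits}
1-R\ge\frac{\tau(1-P)^3}{2}\ ,\qquad\qquad
1-R\ge\tau(1-P)^3\frac{\bar\lambda}{e^{\bar\lambda}-1}\ .
\end{equation}

We begin the derivation with a Poissonian number of pairs and $\lambda$ absorbed
photons per pixel. The pixels of one chip are then hit independently with
probability $1-e^{-\lambda}$. Let $S_p$ consist of $p$ and all pixels from which
an open chain leads to $p$. Pixel $p$ stays dark exactly when no pixel of $S_p$
is hit. Let $c$ be the size of $S_p$ for a uniformly random $p$, let $c'$ be an
independent copy, and let $\E$ denote the average over them. By (\ref{links}),
$\Pr(c=1)\ge1-P$. The mean count is
\begin{equation}\label{mean}
m(\lambda)=M\,(1-\E\,e^{-\lambda c})\ .
\end{equation}
In the settings $ss$ and $ii$ the two counts are independent. In $si$ and $is$,
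a photon pair misses given sets of $c$ and $c'$ pixels on the two chips with
probability $(1-\tau c/M)(1-\tau c'/M)$. Averaging over the number of pairs and
summing over the pixels gives the covariance of the counts,
\begin{equation}\label{G}
G(\lambda)=M^2\,\E\big[e^{-\lambda(c+c')}(e^{\tau\lambda cc'/M}-1)\big]
\ \ge\ \tau M(1-P)\,\lambda e^{-\lambda}\,\E[c\,e^{-\lambda c}]\ ,
\end{equation}
where we used $e^t-1\ge t$ and kept only $c'=1$.

Next we bound the variance $v(\lambda)$ of one count. The event that $S_p=S$ and
no pixel of $S$ is hit depends only on the hits in $S$ and on the links ending
in $S$. On this event no open link enters $S$ from outside, so no pixel of $S$
fires. The count then equals that of the chip with $S$ removed. The latter count
is independent of the event, and we call its mean $m_S$. Writing $\mathbf 1$ for
an indicator, we obtain
\begin{equation}
v=\sum_p\braket{(m-N)\,\mathbf 1_{p\ \rm dark}}
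=\sum_p\sum_S\Pr(S_p=S)\,e^{-\lambda|S|}\,(m-m_S)\ .
\end{equation}
A pixel that fires in the full chip but not in the reduced one is the end of a
self-avoiding open chain, possibly of length zero, that starts at a hit pixel
and contains some $q\in S$. We count these chains as in percolation theory
\cite{Grimmett}. By (\ref{links}), the part before $q$ and the part after $q$
each have total weight at most $1+P+P^2+\dots$ Hence
$m-m_S\le|S|(1-e^{-\lambda})/(1-P)^2$, and
\begin{equation}\label{v}
v(\lambda)\le\frac{M(1-e^{-\lambda})}{(1-P)^2}\,\E[c\,e^{-\lambda c}]\ .
\end{equation}
Since $D_{ss}=D_{ii}=2v$ and $D_{si}=D_{is}=2(v-G)$, we have $1-R=G/v$. The
second bound in (\ref{limits}) follows.

For $\mu$ pairs of modes, the number of photon pairs is negative binomial. This
is a mixture of Poisson distributions with weight proportional to
$\lambda^{\mu-1}e^{-b\lambda}$, where $b=\mu/\bar\lambda$. The $D_{xy}$ are
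linear in the state, so $1-R$ is the ratio of the weighted integrals of $G$ and
$v$. For each $c$,
\begin{equation}
\frac{\int_0^\infty\lambda^{\mu}e^{-(c+b+1)\lambda}\,d\lambda}
{\int_0^\infty\lambda^{\mu-1}(1-e^{-\lambda})e^{-(c+b)\lambda}\,d\lambda}
=\frac{\mu}{z+z^2+\dots+z^\mu}\ ,\qquad z=1+\frac1{c+b}\le z_0\ .
\end{equation}
Together with (\ref{G}) and (\ref{v}), this proves (\ref{size}). For $P=0$ and
$M\to\infty$ at fixed $\bar\lambda$, every step becomes an equality.

In deep saturation all the $D_{xy}$ are small, so $R$ alone does not fix the
duration of the measurement. We therefore ask how many pulses $T$ are needed to
certify Poissonian twin beams. Both the probability of certifying classical
light and the probability of missing the twin beams must be at most
$\alpha<1/2$. Attenuators are allowed. Let $\eta<1$, $M\ge30/(1-P)^4$, and
$\bar n\ge\max\{2M/\eta,\,4M/(1-\eta)\}$. Our third result is that the least
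sufficient number of pulses obeys
\begin{equation}\label{T}
\frac{(1-\eta)^2}{2.2}\,\frac{\bar n^2}{M^2}\,(1-2\alpha)\ln\frac{1-\alpha}{\alpha}
\ \le\ T\ \le\
\left\lceil\frac{8\cdot86^2}{(1-P)^8}\,\frac{\bar n^2}{M^2}\,\ln\frac1\alpha\right\rceil .
\end{equation}
The upper bound is achieved by a clipped version of our test. The lower bound
holds for every procedure in which each MPPC views one beam at a time, even with
perfect calibration, readout of individual pixels, and adaptive attenuation. The
dynamic range is thus of order $M\sqrt T$. The constants have not been
optimized.

For the upper bound, attenuate to $\tau=M/\bar n$, so that $\lambda=1$. Put
$\sigma=\sqrt M/[2(1-P)]$ and $L=2.4\sigma$. Equation (\ref{v}) and
$ce^{-c}\le1/e$ give $v\le\sigma^2$. The number of dark pixels $U=M-N$ has mean
$u\ge(1-P)M/e$. The condition on $M$ ensures that $u\ge4\sigma$ and
$L\ge2\sigma+1$. Let $h(N)$ be $N-m$ clipped to the interval $[-L,L]$. For each
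pulse choose one of the four settings uniformly at random, and record
$Y=\pm h(N_A)h(N_B)$, with the plus sign for $si$ and $is$.

An extra photon never lowers the count, so the outputs $h(N_X)$ obey
(\ref{mono}). By (\ref{Delta}) and (\ref{classical}), classical light gives $Y$
a nonpositive mean conditional on all earlier pulses. This remains true if the
source drifts, if the chips differ, or if $m$ and $L$ are chosen badly.

For twin beams, let $J$ be the number of pairs with both photons absorbed in a
cross setting. It is Poissonian with mean $\tau M$. Given $J$, the variables
$h(N_A)$ and $h(N_B)$ are independent with a common mean $\varphi(J)$. The
Cauchy--Schwarz inequality and the Poisson identity
${\rm Cov}[\varphi(J),J]=\braket{J}\braket{\varphi(J+1)-\varphi(J)}$ give
\begin{equation}
2\braket{Y}={\rm Var}\,\varphi(J)\ \ge\ \tau M\,\braket{\varphi(J+1)-\varphi(J)}^2\ .
\end{equation}
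An extra photon hits a dark pixel with probability $U/M$. It then raises $h$ by
at least one if $|N-m|\le2\sigma$, an event of probability at least $3/4$.
Therefore
\begin{equation}
\braket{\varphi(J+1)-\varphi(J)}
\ge\frac{\braket{U\,\mathbf 1_{|N-m|\le2\sigma}}}{M}
\ge\frac{3u/4-\sigma}{M}\ge\frac{1-P}{2e}\ ,
\end{equation}
and $\braket{Y}\ge\delta L^2$ with $\delta=\tau(1-P)^4/86$. We certify the light
when the sample mean of $Y$ exceeds $\delta L^2/2$. As in the analysis of Bell
tests \cite{Gill}, we use the Azuma--Hoeffding inequality \cite{Hoeffding}. It
states that a sum of $T$ variables in $[-L^2,L^2]$ exceeds the sum of their
conditional means by $t$ with probability at most $\exp[-t^2/(2TL^4)]$, and
likewise for a deficit. Both errors are thus at most $\exp(-T\delta^2/8)$, which
gives the upper bound in (\ref{T}).

For the lower bound, note that any valid test must distinguish the twin beams
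from two coherent beams of $\bar n$ photons each. We let it see the patterns
$H_A,H_B$ of hit pixels, since crosstalk and readout only process these data.
Same-beam settings give identical statistics for the two sources. In a cross
setting, with any $\tau_A,\tau_B\le\eta$, the marginals are identical. The
patterns are independent for the coherent beams, and independent given $n$ for
the twin beams. With $\ell_n(H)=\Pr(H|n)/\Pr(H)$, the likelihood ratio of the
two sources is $1+{\rm Cov}_n[\ell_n(H_A),\ell_n(H_B)]$. By the Cauchy--Schwarz
inequality, their $\chi^2$ divergence obeys
\begin{equation}
\chi^2\le Z_AZ_B\ ,\qquad
Z=\Big\langle\sum_H\Pr(H)\,[\ell_n(H)-1]^2\Big\rangle_n\ .
\end{equation}

Consider one chip, with $\lambda=\tau\bar n/M$ and $\epsilon=\tau\lambda/M$. Let
$d_p=1$ if pixel $p$ is not hit, and $d_p=0$ otherwise. The functions
$\phi_S=\prod_{p\in S}[(e^\lambda d_p-1)/\sqrt{e^\lambda-1}\,]$ form an
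orthonormal basis with respect to $\Pr(H)$. By Parseval's identity, $Z$ is the
sum over nonempty $S$ of the squared conditional mean of $\phi_S$, averaged over
$n$. Given $n$, a set of $a$ pixels is missed with probability $(1-\tau a/M)^n$.
A set $S$ of size $r$ therefore contributes $(e^\lambda-1)^{-r}$ times
\begin{equation}
\sum_{a,a'=0}^r(-1)^{a+a'}\binom ra\binom r{a'}e^{\epsilon aa'}
=\sum_{a=0}^r(-1)^{r-a}\binom ra(e^{\epsilon a}-1)^r\le(e^{\epsilon r}-1)^r\ .
\end{equation}
The last step holds because $(e^{\epsilon a}-1)^r$ is a power series in $a$ with
nonnegative coefficients, while $\sum_a(-1)^{r-a}\binom ra a^l$ counts
surjections from $l$ objects onto $r$ and is at most $r^l$. Convexity gives
$e^{\epsilon r}-1\le(r/M)(e^{\tau\lambda}-1)$, and
$\binom Mr(r/M)^r\le r^r/r!\le e^{r-1}$. Hence
\begin{equation}
Z\le\sum_{r\ge1}e^{r-1}\kappa^r\ ,\qquad
\kappa=\frac{e^{\tau\lambda}-1}{e^\lambda-1}
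\le\frac{M}{\bar n}\,\lambda e^{-(1-\eta)\lambda/2}
\le\frac{2M}{e(1-\eta)\bar n}\ ,
\end{equation}
where we used $\sinh(\tau\lambda/2)\le\tau\sinh(\lambda/2)$ and
$\tau=\lambda M/\bar n\le\eta$. The condition on $\bar n$ gives $e\kappa\le1/2$
and $Z\le2\kappa$. Thus $\chi^2\le2.2\,M^2/[(1-\eta)\bar n]^2$ for every choice
of attenuation. The relative entropy per pulse is at most $\chi^2$, and by the
chain rule it adds over pulses, also for adaptive settings. A decision with both
errors at most $\alpha$ requires a total of at least
$(1-2\alpha)\ln[(1-\alpha)/\alpha]$. This completes the proof of (\ref{T}).

As an illustration we take $M=400$, $\eta=0.145$, and $P=0.3$ from
\cite{Kalashnikov}, reading the fitted crosstalk probability as the bound in
(\ref{links}). With $\tau=\eta/2$, Eq.~(\ref{limits}) guarantees $1-R>1.2\%$ at
every gain for one pair of modes. For Poissonian twin beams it guarantees
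$1-R>1.4\%$ up to $\bar n=5500$, where more than $60\%$ of the pixels fire.
These figures assume a noiseless readout that spans the whole chip. With
electronics limited to $N_{\rm max}=3$ they do not apply, although (\ref{main})
still holds.

The main systematic error is a difference between the splitting ratios of the
two beams. Let $\gamma=\ln[\tau_{As}\tau_{Bi}/(\tau_{Ai}\tau_{Bs})]$, where
$\tau_{Xx}$ refers to detector $X$ and beam $x$. The logarithms of the
signal-to-idler intensity ratios at $A$ and at $B$ differ by $\gamma$. The
product in (\ref{classical}) is negative only if these logarithms have opposite
signs, and their moduli then add up to $|\gamma|$. By (\ref{mean}),
$dm/d\ln\lambda\le M/e$ for any crosstalk. Classical light therefore obeys
\begin{equation}
\Delta\ge-\frac{M^2\gamma^2}{2e^2}\ .
\end{equation}
This correction is of second order. It is smaller than the signal of matched
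Poissonian twin beams at $\lambda=1$, which is $4G\ge4M^2(1-P)^2/(e^2\bar n)$,
as long as $\gamma^2<8(1-P)^2/\bar n$. At $\bar n=5500$ this allows
$|\gamma|\le2.6\%$.

Finally, we compare with the test of \cite{Bohmann} applied to the heralded
signal of state (1). If $k$ idler photons are absorbed at q.e.\ $\eta$, the
signal photon number has the generating function
$\Phi(z)=z^k[(1-\xi)/(1-\xi z)]^{k+1}$, with $\xi=(1-\eta)\bar n/(1+\bar n)$.
On--off detectors that together absorb a fraction $t\le\eta$ of the signal stay
silent with probability $\Phi(1-t)$. Now
$(\ln\Phi)''=-k/z^2+(k+1)\xi^2/(1-\xi z)^2$ is positive when $\xi z\ge1/2$. So
if $(1-\eta)\xi\ge1/2$, then $\Phi$ is log-convex on $[1-\eta,1]$. The same
holds for any mixture over $k$, that is, for any outcome of a real heralding
detector. With $\Phi(1)=1$ this implies $\Phi(1-t-t')\ge\Phi(1-t)\Phi(1-t')$ for
$t+t'\le\eta$, and hence all the no-click inequalities of \cite{Bohmann}. At
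$\eta=0.145$ that test is therefore blind for $\bar n\ge2.2$, whereas $R$ stays
below unity at every $\bar n$.

In conclusion, exchanging the beams between two detectors gives a noise
reduction factor whose classical limit is unity without any detector
calibration. We have shown that (1) twin beams fall below this limit at every
gain, for any non-constant monotonic responses; (2) in an MPPC with cascading
crosstalk, the reduction remains finite at infinite gain for a fixed number of
modes; and (3) highly multimode beams can be certified up to order $M\sqrt T$
photons per pulse, and calibration cannot improve this order. With nonlinear
detectors, $R<1$ certifies nonclassical light but does not give the NRF of the
incident photons. An experimental demonstration remains to be done.

\begin{thebibliography}{99}

\bibitem{Afek} I. Afek, A. Natan, O. Ambar, and Y. Silberberg, ``Quantum state
measurements using multipixel photon detectors,'' Phys. Rev. A \textbf{79},
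043830 (2009).

\bibitem{Vinogradov} S. Vinogradov, ``Analytical models of probability
distribution and excess noise factor of solid state photomultiplier signals with
crosstalk,'' arXiv:1109.2014.

\bibitem{Gallego} L. Gallego, J. Rosado, F. Blanco, and F. Arqueros, ``Modeling
crosstalk in silicon photomultipliers,'' arXiv:1302.1455.

\bibitem{Kalashnikov} D. A. Kalashnikov, S.-H. Tan, T. Sh. Iskhakov,
M. V. Chekhova, and L. A. Krivitsky, ``Measurement of two-mode squeezing with
photon number resolving multi-pixel detectors,'' Opt. Lett. \textbf{37}, 2829
(2012).

\bibitem{Tan} S.-H. Tan, L. A. Krivitsky, and B.-G. Englert, ``Measuring quantum
correlations using lossy photon-number-resolving detectors with saturation,''
arXiv:1210.8022.

\bibitem{Chesi} G. Chesi \textit{et al.}, ``Measuring nonclassicality with
silicon photomultipliers,'' Opt. Lett. \textbf{44}, 1371 (2019).

\bibitem{Pozzoli} A. Pozzoli, S. Carsi, A. Abba, and A. Allevi, ``Developing a
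photon-number-resolving detection chain for quantum communication protocols
involving mesoscopic states of light,'' arXiv:2605.19980.

\bibitem{Kovtoniuk} V. S. Kovtoniuk, E. V. Stolyarov, O. V. Kliushnichenko, and
A. A. Semenov, ``Tight inequalities for nonclassicality of measurement
statistics,'' Phys. Rev. A \textbf{109}, 053710 (2024).

\bibitem{SVA} J. Sperling, W. Vogel, and G. S. Agarwal, ``Correlation
measurements with on-off detectors,'' arXiv:1309.3058.

\bibitem{Krishnaswamy} S. Krishnaswamy, M. Jung, L. Ares, M. G\"arttner, and
J. Sperling, ``Observable nonclassicality witnesses for multiplexed detection
systems,'' arXiv:2603.06237.

\bibitem{Sperling} J. Sperling \textit{et al.}, ``Detector-independent
verification of quantum light,'' arXiv:1701.07640; ``Identification of
nonclassical properties of light with multiplexing layouts,'' arXiv:1701.07642.

\bibitem{Bohmann} M. Bohmann, L. Qi, W. Vogel, and M. Chekhova,
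``Detection-device-independent verification of nonclassical light,''
arXiv:1905.12645.

\bibitem{Clauser} J. F. Clauser, ``Experimental distinction between the quantum
and classical field-theoretic predictions for the photoelectric effect,'' Phys.
Rev. D \textbf{9}, 853 (1974).

\bibitem{Heidmann} A. Heidmann \textit{et al.}, ``Observation of quantum noise
reduction on twin laser beams,'' Phys. Rev. Lett. \textbf{59}, 2555 (1987).

\bibitem{JoagDev} K. Joag-Dev and F. Proschan, ``Negative association of random
variables with applications,'' Ann. Statist. \textbf{11}, 286 (1983).

\bibitem{Grimmett} G. Grimmett, \textit{Percolation}, 2nd ed. (Springer, 1999).

\bibitem{Gill} R. D. Gill, ``Accardi contra Bell (cum mundi): the impossible
coupling,'' arXiv:quant-ph/0110137.

\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963);
K. Azuma, Tohoku Math. J. \textbf{19}, 357 (1967).

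\end{thebibliography}

\end{document}
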